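# Functional Calibration for Asynchronous Regression: A Short Proof and a Correction of the Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Summary.** Chang, Li and Li (2023) regress a longitudinal response on covariate values predicted by sparse functional principal component analysis. Their main theorem asserts that the slope estimator is root-$n$ asymptotically normal. We derive its limit law by a self-contained argument that needs no uniform convergence rates and no expansions of individual eigenfunctions. The argument also shows that the theorem needs a correction. The stated limit holds when the measurement error variance is known or the slope is zero. With the published variance estimator and a nonzero slope, the theorem is false: the exact rate is $(nh_R)^{-1/2}$, where $h_R$ is the covariance bandwidth. A small change to the variance estimator restores root-$n$ normality. All these conclusions follow from one expansion, proved under fourth moments and with tied eigenvalues allowed.

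## 1. Introduction

Longitudinal studies often record a response and a noisy covariate on different schedules, so regression requires covariate values that were never observed. Cao, Zeng and Fine (2015) weight pairs of observations by their distance in time, and Şentürk and Müller (2010) work with smoothed covariance surfaces. Both approaches have nonparametric rates.

Chang, Li and Li (2023), henceforth CLL, predict the missing values by the method of Yao, Müller and Wang (2005) and then apply least squares. Their Theorem 1 gives a root-$n$ normal limit for the time-invariant slope. Their analysis starts from the almost sure rates of Li and Hsing (2010) for the covariance surface and for each eigenvalue and eigenfunction, and is completed in an online supplement. We know of no other proof.

We replace this machinery by two observations. First, the calibrated covariate is a ridge predictor built from one vector-valued function, the truncated covariance estimate applied to the *true* eigenfunctions. A short deterministic lemma shows that truncation does not affect this function to first order. Second, given the observation times, the smoother is a weighted sum of independent subject contributions. The errors that remain can then be bounded by second moments.

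The theorem cannot be proved exactly as printed, because the estimated measurement error variance contributes a term larger than $n^{-1/2}$. Theorem 1 below isolates this term and gives the limit of CLL whenever it is negligible. Theorem 2 gives the correct limit for the published procedure, together with a root-$n$ repair. We do not consider the separate theorem of CLL on time-varying coefficients.

The ingredients have familiar sources. Lemma 3 combines the residual argument of Davis and Kahan (1970) with the Nyström formula (Williams and Seeger, 2001). The ridge form of the predictor is classical (Robinson, 1991). Lemmas 1 and 2 adapt standard arguments for kernel estimators (Bertrand-Retali, 1978; Tsybakov, 2009), and linearization followed by projection is the usual scheme for two-step estimators (Newey and McFadden, 1994). Hall, Müller and Wang (2006) showed that estimated eigenfunctions converge faster than the covariance surface. Recent perturbation theory for individual eigenpairs is in Zhou, Wei and Yao (2025) and Cai, Li and Hu (2026). Slow rates for the error variance estimator appear in Li and Hsing (2010) and are discussed by Lin and Wang (2022). No result from these works is assumed in our proofs.

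Sections 2 and 3 describe the model and the estimator, Section 4 states the results, and Section 5 concludes. Appendix A contains all proofs.

## 2. Model Assumptions

We use the centered setting of the asymptotic theory of CLL, in which no mean function is estimated. For independent and identically distributed (iid) subjects $i=1,\dots,n$, we observe
$$
Y_{ij}=\beta_1X_i(T_{ij})+\epsilon_i(T_{ij}),\quad j\le m_{y,i},
\qquad
W_{ij}=X_i(S_{ij})+U_{ij},\quad j\le m_{x,i},
$$
at times in a compact interval $\mathcal T$.

The covariate is $X_i(t)=\psi(t)^{\rm T}\xi_i$, where $\psi=(\psi_1,\dots,\psi_q)^{\rm T}$ is orthonormal in $L^2(\mathcal T)$ and $q$ is finite and known. The scores $\xi_i$ have mean zero and covariance $\Lambda={\rm diag}(\omega_1,\dots,\omega_q)$, with $\omega_1\ge\dots\ge\omega_q>0$. Thus $X_i$ has covariance $R(s,t)=\psi(s)^{\rm T}\Lambda\psi(t)$. The $U_{ij}$ are iid with mean zero and variance $\sigma_u^2>0$, and we put $V(t)=R(t,t)+\sigma_u^2$. The process $\epsilon_i$ has mean zero and covariance $\Omega$, with $\int\Omega(t,t)\,dt<\infty$.

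The counts satisfy $2\le m_{x,i},m_{y,i}\le M$ for a constant $M$. Given $m_{x,i}$, the $S_{ij}$ are iid with a continuous positive density $f_S$. Given $m_{y,i}$, the $T_{ij}$ are iid with a bounded density $f_T$. We call the counts and times the *design*. The design, $X_i$, $\epsilon_i$ and $\{U_{ij}\}$ are mutually independent.

Write $W_i$ for the vector of the $W_{ij}$, and $Y_i$, $X_{*i}$, $\epsilon_i$ for the vectors of values at the response times. Let $\Omega_i=\{\Omega(T_{ij},T_{il})\}_{j,l}$. Let $\Psi_i$ and $\Psi_{*i}$ have rows $\psi(S_{ij})^{\rm T}$ and $\psi(T_{ij})^{\rm T}$. The best linear predictor of $X_{*i}$ is
$$
\tilde X_{*i}=F_iW_i,\qquad F_i=\Psi_{*i}\Lambda\Psi_i^{\rm T}\Sigma_i^{-1},\qquad \Sigma_i=\Psi_i\Lambda\Psi_i^{\rm T}+\sigma_u^2I .
$$
As the limit in CLL requires, we assume $\gamma_x={\rm E}(\tilde X_{*i}^{\rm T}\tilde X_{*i})>0$.

## 3. The Functional Calibration Estimator

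### 3.1 Covariance Smoothing and Principal Components

Put $K_h(y)=K(y/h)/h$ and $M_{x,i}=m_{x,i}(m_{x,i}-1)$. The estimate $\hat R(s,t)$ is the intercept $a_0$ obtained by minimizing
$$
\sum_i\frac1{M_{x,i}}\sum_{j\ne l}\{W_{ij}W_{il}-a_0-a_1(S_{ij}-s)-a_2(S_{il}-t)\}^2K_{h_R}(S_{ij}-s)K_{h_R}(S_{il}-t).
$$
Likewise, $\hat V$ is the local linear smoother of $W_{ij}^2$ on $S_{ij}$, with weights $1/m_{x,i}$ and bandwidth $h_V$.

Let $\hat\omega_1,\dots,\hat\omega_q$ be the $q$ largest eigenvalues of $\hat R$. Their orthonormal eigenfunctions are defined at every point by $\hat\omega_k\hat\psi_k(s)=\int\hat R(s,t)\hat\psi_k(t)\,dt$. They determine $\hat\Lambda$, $\hat\Psi_i$, $\hat\Psi_{*i}$ and the truncated estimate $\hat R_q(s,t)=\hat\psi(s)^{\rm T}\hat\Lambda\hat\psi(t)$.

### 3.2 Regression on the Calibrated Covariate

Given an estimate $\hat v$ of $\sigma_u^2$, set
$$
\hat X_{*i}=\hat F_iW_i,\qquad 
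\hat F_i=\hat\Psi_{*i}\hat\Lambda\hat\Psi_i^{\rm T}(\hat\Psi_i\hat\Lambda\hat\Psi_i^{\rm T}+\hat vI)^{-1}.
$$
Let $\hat\beta_1(\hat v)$ be the pooled least squares slope of $Y_i$ on $\hat X_{*i}$, fitted with or without an intercept. We consider two variance estimators:
$$
\hat\sigma_u^2=\frac1{|\mathcal T|}\int\{\hat V(t)-\hat R(t,t)\}\,dt,
\qquad
\check\sigma_u^2=\frac1{|\mathcal T|}\Big\{\int\hat V(t)\,dt-\sum_{k=1}^q\hat\omega_k\Big\}.
$$
The estimator of CLL is $\hat\beta_1(\hat\sigma_u^2)$. The alternative $\check\sigma_u^2$ uses $\hat R_q$ in place of $\hat R$. It is analogous to the noise estimate in probabilistic principal component analysis (Tipping and Bishop, 1999).

## 4. Asymptotic Theory

### 4.1 Preliminaries

Write $a_n\prec b_n$ when $a_n/b_n\to0$. Our conditions are as follows.

- **(C.1)** $K$ is a symmetric, Riemann integrable probability density on $[-1,1]$.
- **(C.2)** Each $\psi_k$ is twice continuously differentiable on $\mathcal T$.
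- **(C.3)** $U_{ij}$ and the coordinates of $\xi_i$ have finite fourth moments.
- **(C.4)** $n^{-1/3}\prec h_R\prec n^{-1/4}$ and $n^{-1}\log n\prec h_V\prec n^{-1/4}$.

**Remark 1.** Conditions (C.2)–(C.4) follow from those of CLL, and the last two are weaker. CLL do not list Riemann integrability, but it follows from the bounded variation assumed by Li and Hsing (2010), whose results they use. Some such condition is needed: if $K$ vanishes on a dense open set, then $\hat R$ is undefined on a dense open set.

### 4.2 Expansion of the Slope Estimator

Let $\mu_i$ be the $\mathbb R^q$-valued measure on $\mathcal T$ that is the sum of three parts:

- an atom at each $S_{ij}$, equal to the $j$th row of $F_i^{\rm T}(2F_i\Psi_i-\Psi_{*i})$;
- an atom at each $T_{ij}$, equal to the $j$th row of $-F_i\Psi_i$;
- the density $\Psi_i^{\rm T}F_i^{\rm T}(\Psi_{*i}-F_i\Psi_i)\psi(t)$.

These coefficients are bounded, as are $f_S$ and $f_T$. Hence ${\rm E}\mu_i$ has a bounded density $a$. Define
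$$
\mathcal A(s,t)=\frac{a(s)^{\rm T}\psi(t)}{f_S(s)f_S(t)},\qquad u_{ijl}=W_{ij}W_{il}-R(S_{ij},S_{il}),
$$
$$
\eta_i=\tilde X_{*i}^{\rm T}(X_{*i}-\tilde X_{*i})+\frac1{M_{x,i}}\sum_{j\ne l}u_{ijl}\,\mathcal A(S_{ij},S_{il}),
$$
$$
\gamma_1={\rm E}\,{\rm tr}(F_i\Sigma_iF_i^{\rm T}\Omega_i),\qquad \gamma_2={\rm Var}(\eta_i),\qquad \kappa={\rm E}\,{\rm tr}(F_iF_i^{\rm T}).
$$
Since $\gamma_x>0$, we have $\kappa>0$.

**Theorem 1.** *Assume (C.1)–(C.4), and let $\hat v=\sigma_u^2+o_p(n^{-1/4})$. Then*
$$
\{\gamma_x+o_p(1)\}\{\hat\beta_1(\hat v)-\beta_1\}
=\frac1n\sum_{i=1}^n(\tilde X_{*i}^{\rm T}\epsilon_i+\beta_1\eta_i)+\beta_1\kappa(\hat v-\sigma_u^2)+o_p(n^{-1/2}).\tag{1}
$$
*If also $\beta_1(\hat v-\sigma_u^2)=o_p(n^{-1/2})$, in particular if $\hat v=\sigma_u^2$ or $\beta_1=0$, then*
$$
\sqrt n\{\hat\beta_1(\hat v)-\beta_1\}\xrightarrow{d}{\rm Normal}\{0,(\gamma_1+\beta_1^2\gamma_2)/\gamma_x^2\}.\tag{2}
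$$

**Remark 2.** Display (2) is the limit stated by CLL. They define $\mathcal A$ in a part of their supplement that was not available to us, so we derived it independently and have not compared the two formulas. Only the symmetric part of $\mathcal A$ enters $\gamma_2$, and for $\beta_1\ne0$ the expansion determines that part almost everywhere. Indeed, given the design, each product $U_{ij}U_{il}$ with $j<l$ has positive variance and is uncorrelated with all other terms of $\sum_{j\ne l}u_{ijl}\mathcal A(S_{ij},S_{il})$.

### 4.3 Effect of Estimating the Error Variance

Let $J=K*K$, and define
$$
\tau^2=\frac{2\,{\rm E}(M_{x,i}^{-1})}{|\mathcal T|^2}\int J^2(y)\,dy\int_{\mathcal T}\frac{{\rm Var}\{X_i^2(t)\}+2\sigma_u^2R(t,t)+\sigma_u^4}{f_S^2(t)}\,dt>0,
$$
$$
\chi_i=\frac1{|\mathcal T|}\bigg\{\frac1{m_{x,i}}\sum_j\frac{W_{ij}^2-V(S_{ij})}{f_S(S_{ij})}-\frac1{M_{x,i}}\sum_{j\ne l}u_{ijl}\frac{\psi(S_{ij})^{\rm T}\psi(S_{il})}{f_S(S_{ij})f_S(S_{il})}\bigg\}.
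$$

**Theorem 2.** *Under (C.1)–(C.4),*
$$
\sqrt{nh_R}\,\{\hat\beta_1(\hat\sigma_u^2)-\beta_1\}\xrightarrow{d}{\rm Normal}(0,\beta_1^2\kappa^2\tau^2/\gamma_x^2),\tag{3}
$$
$$
\sqrt n\{\hat\beta_1(\check\sigma_u^2)-\beta_1\}\xrightarrow{d}{\rm Normal}\big[0,\{\gamma_1+\beta_1^2{\rm Var}(\eta_i+\kappa\chi_i)\}/\gamma_x^2\big].\tag{4}
$$
*The estimator $\hat\beta_1(\hat\sigma_u^2)$ satisfies (2) if and only if $\beta_1=0$.*

**Remark 3.** For $\beta_1\neq0$, (3) rules out every root-$n$ limit, whatever formula is used for $\mathcal A$. The cause is that $\int\hat R(t,t)\,dt$ uses only pairs of visits less than $2h_R$ apart, and their number is of order $nh_R$. To see how this error reaches the slope, take $\mathcal T=[0,1]$, $q=1$, $\psi_1\equiv1$ and $m_{x,i}=m$, with the eigenpair known. The calibrated value is then $\omega_1\sum_jW_{ij}/(m\omega_1+\hat v)$, so the fitted slope is exactly proportional to $m\omega_1+\hat v$.

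## 5. Conclusions

Expansion (1) separates the two inputs to functional calibration. Estimating the principal components contributes at order $n^{-1/2}$, as CLL state. Error in the estimated measurement error variance passes to the slope with factor $\beta_1\kappa/\gamma_x$. Computing that variance from the truncated covariance gives a root-$n$ estimator with no further smoothing or tuning.

## Appendix A: Technical Proofs

### A.1 Preliminaries

We write $|\cdot|$ for the Euclidean norm of an array or the variation of a measure, and $\|\cdot\|$ for the $L^2$ norm. A kernel and its integral operator share a symbol, and operators act on vector functions coordinatewise. Functions on $\mathcal T^d$ are extended by zero in convolutions. Positive constants $C$ and $c$ may change from line to line.

Let ${\rm E}_D$ denote expectation given the design of all subjects. Bounds on ${\rm E}_D$ are needed only on design events of probability tending to one, since Markov's inequality turns them into $O_p$ bounds.

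**Lemma 1.** *Let $\lambda_i$ be iid random signed measures on $\mathcal T^d$ such that $|\lambda_i|(\mathcal T^d)\le C$ and ${\rm E}|\lambda_i|$ has a bounded density. Let $\bar\lambda=n^{-1}\sum_i\lambda_i$, and let $L$ be Riemann integrable with compact support. If $h\to0$ and $nh^d/\log n\to\infty$, then*
$$
\sup_{x\in\mathbb R^d}\Big|\int h^{-d}L\{(z-x)/h\}\,(\bar\lambda-{\rm E}\bar\lambda)(dz)\Big|=o_p(1).
$$

*Proof.* Fix $\varepsilon>0$ and tile $\mathbb R^d$ with cubes $Q$ of side $\varepsilon h$. Only $O(h^{-d})$ of them meet $\mathcal T^d$, and ${\rm Var}\{\lambda_i(Q)\}\le C\,{\rm vol}(Q)$. For fixed $\delta>0$, Bernstein's inequality gives
$$
{\rm P}\Big\{\max_Q\big|(\bar\lambda-{\rm E}\bar\lambda)(Q)\big|/{\rm vol}(Q)>\delta\Big\}=O\{h^{-d}\exp(-cnh^d)\}\to0 .
$$
The same holds with $|\lambda_i|$ in place of $\lambda_i$. So, with probability tending to one, $\bar\lambda-{\rm E}\bar\lambda$ has variation at most $C\,{\rm vol}(Q)$ on every cube, with $C$ independent of $\varepsilon$.

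Replace the integrand on each cube by its value at the center. The resulting integral is $o_p(1)$ uniformly in $x$. The replacement costs at most $C\int{\rm osc}_\varepsilon L(y)\,dy$, where the oscillation is taken over the cube of side $2\varepsilon$ centered at $y$. This cost tends to zero with $\varepsilon$, because $L$ is bounded and almost everywhere continuous. ∎

We treat both smoothers together. Each smooths responses $\theta(z_{ip})+u_{ip}$, $p\le N_i$, at points $z_{ip}\in\mathcal T^d$ with density $f$:

| $\theta$ | $d$ | $z_{ip}$ | $u_{ip}$ | $N_i$ | $f$ | $h$ |
|---|---|---|---|---|---|---|
| $V$ | 1 | $S_{ij}$ | $W_{ij}^2-V(S_{ij})$ | $m_{x,i}$ | $f_S$ | $h_V$ |
| $R$ | 2 | $(S_{ij},S_{il})$ | $u_{ijl}$ | $M_{x,i}$ | $f_S\otimes f_S$ | $h_R$ |

For $d=2$, $K_h$ denotes the product kernel. Put $\mathbb U_n(\varphi)=n^{-1}\sum_iN_i^{-1}\sum_p\varphi(z_{ip})u_{ip}$. Given the design, the $u_{ip}$ are centered, have bounded variances, and are independent across subjects. Therefore any $\varphi$ determined by the design satisfies
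$$
{\rm E}_D\,\mathbb U_n(\varphi)^2\le Cn^{-2}\sum_{i,p}\varphi(z_{ip})^2.\tag{A.1}
$$
Call $z$ *interior* if it is more than $2h$ from the boundary of $\mathcal T^d$.

**Lemma 2.** *There are weights $w(x,z)$, determined by the design, with the following properties.*

*(a) On design events of probability tending to one, every cube of side $2h$ contains at most $Cnh^d$ points $z_{ip}$, and for all $x,z\in\mathcal T^d$,*
$$
|w(x,z)|\le CK_h(z-x),\qquad |\hat\theta(x)-\theta(x)-\mathbb U_n\{w(x,\cdot)\}|\le Ch^2 .
$$

*(b) Uniformly in $x$ and interior $z$, $w(x,z)=K_h(z-x)\{1/f(z)+o_p(1)\}$.*

*(c) Let $\nu_n$ be a signed measure on $\mathcal T^d$ determined by the design, and let $\alpha$ be a fixed bounded function on $\mathcal T^d$. If $\sup K_h*|\nu_n|=O_p(1)$ and $\sup|K_h*\nu_n-K_h*\alpha|=o_p(1)$, then*
$$
\int\mathbb U_n\{w(x,\cdot)\}\,\nu_n(dx)=\mathbb U_n(\alpha/f)+o_p(n^{-1/2}).
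$$

*Proof.* Let $\lambda_i$ put mass $1/N_i$ at each $z_{ip}$. Lemma 1 with $L$ the indicator of $[-1,1]^d$ gives the bound on counts.

With $\pi(y)=(1,y^{\rm T})^{\rm T}$, the normal equations give the local linear weights
$$
w(x,z)=\pi(0)^{\rm T}H(x)^{-1}\pi\Big(\frac{z-x}h\Big)K_h(z-x),\qquad
H(x)=\int(\pi\pi^{\rm T})\Big(\frac{z-x}h\Big)K_h(z-x)\,\bar\lambda(dz).
$$
By Lemma 1, $H-{\rm E}H=o_p(1)$ uniformly. For small $h$, at least one orthant of the window around $x$ lies in $\mathcal T^d$, and that orthant has kernel mass $2^{-d}$. Since $f$ is bounded below, ${\rm E}H(x)\ge cI$. This proves the bound on $w$. The weights reproduce affine functions, so Taylor's formula bounds the bias by $Ch^2\int|w(x,z)|\,\bar\lambda(dz)\le Ch^2$. This proves (a).

If the whole window lies in $\mathcal T^d$, symmetry of $K$ gives ${\rm E}H(x)=f(x)\,{\rm diag}(1,\sigma_K^2I)+o(1)$ uniformly, where $\sigma_K^2=\int y^2K(y)\,dy$. Uniform continuity of $f$ now gives (b).

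For (c), let $\varphi_n(z)=\int w(x,z)\,\nu_n(dx)$. By (a), $\sup|\varphi_n|=O_p(1)$. By (b), $\varphi_n=(K_h*\alpha)/f+o_p(1)$ uniformly at interior points. The other design points form a fraction $O_p(h)$ of the total, and $K_h*\alpha\to\alpha$ in $L^2$. Markov's inequality gives $n^{-1}\sum_{i,p}(\varphi_n-\alpha/f)^2(z_{ip})=o_p(1)$, and (A.1) finishes the proof. ∎

The next lemma is deterministic. Put
$$
\Delta=\hat R-R,\qquad b=\|\Delta\psi\|,\qquad g=R\psi=\Lambda\psi,\qquad \hat g=\hat R_q\psi,\qquad \hat B=\int\psi\hat g^{\rm T}.
$$

**Lemma 3.** *If $\|\Delta\|<\omega_q/2$, then for every $s\in\mathcal T$,*
$$
|\hat g(s)-g(s)-\Delta\psi(s)|\le Cb\{\|\Delta(s,\cdot)\|+b\}.\tag{A.2}
$$
*The matrix $\hat B$ is symmetric, and when it is invertible,*
$$
\hat R_q(s,t)=\hat g(s)^{\rm T}\hat B^{-1}\hat g(t).\tag{A.3}
$$

*Proof.* Let $\Pi$ project onto the orthogonal complement of $\hat\psi_1,\dots,\hat\psi_q$. It commutes with $\hat R$, and $\hat R\Pi$ has operator norm at most $\omega_q/2$ by Weyl's inequality. Applying $\Pi$ to $\omega_k\psi_k=\hat R\psi_k-\Delta\psi_k$ therefore gives $\|\Pi\psi_k\|\le2b/\omega_q$. Now (A.2) follows from Cauchy–Schwarz and the pointwise identity
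$$
(\hat R-\hat R_q)\psi_k=\hat R\Pi\psi_k=\Delta\Pi\psi_k+\sum_{l=1}^q\omega_l\psi_l\langle\Pi\psi_l,\Pi\psi_k\rangle .
$$
With $P=\int\psi\hat\psi^{\rm T}$, we have $\hat g=P\hat\Lambda\hat\psi$ and $\hat B=P\hat\Lambda P^{\rm T}$. Substitution gives (A.3). ∎

### A.2 Proof of Theorem 1

Write $h=h_R$ and $\rho_i=1+|W_i|^2+|W_i||Y_i|$. Condition (C.3) and the independence of $\epsilon_i$ give ${\rm E}\rho_i^2<\infty$. For $\phi:\mathcal T\to\mathbb R^q$, let
$$
[\phi]_i=\Big(\phi(S_i),\ \phi(T_i),\ \int\psi\phi^{\rm T}\Big),
$$
where $\phi(S_i)$ and $\phi(T_i)$ have rows $\phi(S_{ij})^{\rm T}$ and $\phi(T_{ij})^{\rm T}$. By (A.3), estimation affects the predictor for subject $i$ only through the finite array
$$
\delta_i=([\hat g-g]_i,\ \hat v-\sigma_u^2).
$$

**Step 1: the size of $\delta_i$.** Let $e(s)=\int\mathbb U_n\{w((s,t),\cdot)\}\psi(t)\,dt$, so that $\Delta\psi=e+O(h^2)$ uniformly. Write $e=\sum_ie_i$, where $e_i$ collects the residuals of subject $i$. Given the design, the $e_i$ are independent and centered.

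By Lemma 2(a), $\Delta(s,t)$ involves at most $Cnh^2$ residuals, with coefficients at most $C/(nh^2)$. After integration in $t$, $e(s)$ involves at most $Cnh$ residuals, with coefficients at most $C/(nh)$. Hence, for all $s$ and $t$,
$$
{\rm E}_D\Delta(s,t)^2\le\frac C{nh^2},\qquad \sum_i{\rm E}_D|e_i(s)|^2\le\frac C{nh},\qquad |e_i(s)|\le\frac{C\rho_i}{nh}.\tag{A.4}
$$
These bounds also hold at the observation times, which are constants under ${\rm E}_D$. They give $\|\Delta\|=o_p(1)$ and $b^2=O_p\{(nh)^{-1}\}$. Combining them with (A.2) and (C.4),
$$
\sum_i\big|[\hat g-g-e]_i\big|^2+\sum_i\big|[e_i]_i\big|^2=O_p\Big(nh^4+\frac1{nh^3}+\frac1{nh^2}\Big)=o_p(1).\tag{A.5}
$$
Any array with $\sum_i|r_i|^2=o_p(1)$ has $\max_i|r_i|=o_p(1)$. By Cauchy–Schwarz, it therefore satisfies
$$
n^{-1}\sum_i\rho_i(|r_i|+|r_i|^2)=o_p(n^{-1/2}).\tag{A.6}
$$
This lets us replace $[\hat g-g]_i$ by $[e-e_i]_i$, which is conditionally independent of subject $i$. By (A.4), ${\rm E}_D(\rho_i|[e-e_i]_i|^2)\le C\,{\rm E}_D(\rho_i)/(nh)$. Both $(nh)^{-1}$ and $(\hat v-\sigma_u^2)^2$ are $o_p(n^{-1/2})$, so
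$$
n^{-1}\sum_i\rho_i|\delta_i|^2=o_p(n^{-1/2}).\tag{A.7}
$$
In particular, $\hat B\to\Lambda$ in probability.

**Step 2: one Taylor expansion.** Define
$$
\mathcal F(G,G_*,B,v)=G_*B^{-1}G^{\rm T}(GB^{-1}G^{\rm T}+vI)^{-1}=G_*(G^{\rm T}G+vB)^{-1}G^{\rm T}.
$$
Then $F_i=\mathcal F([g]_i,\sigma_u^2)$, and (A.3) gives $\hat F_i=\mathcal F([\hat g]_i,\hat v)$. For each of the finitely many pairs of counts, the true arguments lie in a compact set near which $\mathcal F$ is smooth. Let $\dot F_i$ be the derivative at the true argument.

With probability tending to one, $\hat v\hat B\ge cI$. When $vB$ is symmetric and $vB\ge cI$, the matrix $(G^{\rm T}G+vB)^{-1}G^{\rm T}$ has operator norm at most $c^{-1/2}$ for every $G$. Thus $|\hat F_i|\le C(1+|\delta_i|)$. Using Taylor's theorem for $|\delta_i|$ below a fixed threshold and this growth bound above it, we obtain for all $i$
$$
|\hat F_i-F_i|\le C|\delta_i|,\qquad |\hat F_i-F_i-\dot F_i(\delta_i)|\le C|\delta_i|^2.\tag{A.8}
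$$
Now use the identity
$$
\hat X_{*i}^{\rm T}(Y_i-\beta_1\hat X_{*i})=\tilde X_{*i}^{\rm T}(Y_i-\beta_1\tilde X_{*i})+(Y_i-2\beta_1\tilde X_{*i})^{\rm T}(\hat F_i-F_i)W_i-\beta_1|(\hat F_i-F_i)W_i|^2 .
$$
The linear form $\ell_i(\delta)=(Y_i-2\beta_1\tilde X_{*i})^{\rm T}\dot F_i(\delta)W_i$ has norm at most $C\rho_i$. By (A.5)–(A.8),
$$
\frac1n\sum_i\hat X_{*i}^{\rm T}(Y_i-\beta_1\hat X_{*i})=\frac1n\sum_i\tilde X_{*i}^{\rm T}(Y_i-\beta_1\tilde X_{*i})+\frac1n\sum_i\ell_i([e-e_i]_i,\hat v-\sigma_u^2)+o_p(n^{-1/2}).\tag{A.9}
$$

**Step 3: replacing $\ell_i$ by $\bar\ell_i={\rm E}_D\ell_i$.** This changes the coefficient of $\hat v-\sigma_u^2$ by an iid centered average, which is $O_p(n^{-1/2})$. The rest of the change is $n^{-1}\sum_{i\ne k}Z_{ik}$, where $Z_{ik}=(\ell_i-\bar\ell_i)([e_k]_i,0)$.

Given the design, $Z_{ik}$ is bilinear in centered quantities from subjects $i$ and $k$. It is therefore uncorrelated with $Z_{i'k'}$ unless $\{i,k\}=\{i',k'\}$. By (A.4),
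$$
{\rm E}_D\Big(\frac1n\sum_{i\ne k}Z_{ik}\Big)^2\le\frac2{n^2}\sum_{i\ne k}{\rm E}_DZ_{ik}^2\le\frac C{n^3h}\sum_i{\rm E}_D\rho_i^2=o_p(n^{-1}).
$$
Restoring $e_i$ by (A.5) and (A.6), the last average in (A.9) equals
$$
n^{-1}\sum_i\bar\ell_i([e]_i,\hat v-\sigma_u^2)+o_p(n^{-1/2}).
$$

**Step 4: evaluating the linear term.** Since ${\rm E}_D(W_iX_{*i}^{\rm T})={\rm E}_D(W_i\tilde X_{*i}^{\rm T})=\Sigma_iF_i^{\rm T}$,
$$
\bar\ell_i(\delta)=-\beta_1{\rm tr}\{\dot F_i(\delta)\Sigma_iF_i^{\rm T}\}.
$$
Differentiating the first formula for $\mathcal F$ in the direction $\delta=([\phi]_i,\dot v)$ gives
$$
\dot F_i(\delta)\Sigma_i=\dot R(T_i,S_i)-F_i\dot R(S_i,S_i)-\dot vF_i,
$$
where the matrices are formed by evaluating
$$
\dot R(s,t)=\phi(s)^{\rm T}\psi(t)+\psi(s)^{\rm T}\phi(t)-\psi(s)^{\rm T}\Big(\int\psi\phi^{\rm T}\Big)\psi(t).
$$
Collecting the coefficients of $\phi(S_i)$, $\phi(T_i)$ and $\int\psi\phi^{\rm T}$ produces the three parts of $\mu_i$ in Section 4.2:
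$$
\bar\ell_i([\phi]_i,\dot v)=\beta_1\Big\{\int\phi^{\rm T}d\mu_i+\dot v\,{\rm tr}(F_iF_i^{\rm T})\Big\}.
$$
The average of the traces is $\kappa+O_p(n^{-1/2})$.

Let $\bar\mu=n^{-1}\sum_i\mu_i$. Apply Lemma 1 with $d=1$ and $L=K$ to the coordinates of $\mu_i$ and to their variations. Because the bivariate kernel is a product, this verifies the hypotheses of Lemma 2(c) for $\nu_n(ds,dt)=\psi(t)^{\rm T}\bar\mu(ds)\,dt$ and $\alpha(s,t)=a(s)^{\rm T}\psi(t)$. Hence
$$
\int e^{\rm T}d\bar\mu=\mathbb U_n(\mathcal A)+o_p(n^{-1/2}).
$$
Since $Y_i=\beta_1X_{*i}+\epsilon_i$, the right side of (A.9) is now the right side of (1).

**Step 5: conclusion.** By (A.7) and (A.8), $n^{-1}\sum_i|\hat X_{*i}-\tilde X_{*i}|^2=o_p(n^{-1/2})$. Thus $n^{-1}\sum_i|\hat X_{*i}|^2\to\gamma_x$ in probability, which proves (1) for the fit without intercept. The same bound shows that the pooled mean of the calibrated values is $o_p(n^{-1/4})$, while that of the responses is $O_p(n^{-1/2})$. An intercept therefore changes the normalized numerator and denominator by $o_p(n^{-1/2})$, and (1) still holds.

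Finally, $\tilde X_{*i}^{\rm T}\epsilon_i$ and $\eta_i$ are centered, with finite variances $\gamma_1$ and $\gamma_2$. They are uncorrelated because the error process is centered and independent of everything else. The central limit theorem gives (2). ∎

### A.3 Proof of Theorem 2

Lemma 2 with $d=1$ and $\nu_n$ equal to Lebesgue measure gives
$$
\int(\hat V-V)=\frac1n\sum_i\frac1{m_{x,i}}\sum_j\frac{W_{ij}^2-V(S_{ij})}{f_S(S_{ij})}+o_p(n^{-1/2})=O_p(n^{-1/2}).\tag{A.10}
$$
From here on, $d=2$ and $h=h_R$.

**Proof of (3).** By Lemma 2(a), $\int\Delta(t,t)\,dt=\mathbb U_n(\varphi_n)+O(h^2)$, where $\varphi_n(z)=\int w((t,t),z)\,dt$. Put $J_h=K_h*K_h$ and $\varphi_n^0(z)=J_h(z_1-z_2)/f(z)$. Both $|\varphi_n|$ and $\varphi_n^0$ are at most $CJ_h(z_1-z_2)$. By Lemma 2(b), $\varphi_n=\varphi_n^0\{1+o_p(1)\}$ uniformly at interior points.

The integral of $J_h^2(z_1-z_2)$ is $O(1/h)$ over $\mathcal T^2$ and $O(1)$ over the non-interior points. So (A.1) gives
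$$
\sqrt{nh}\int\Delta(t,t)\,dt=\frac1{\sqrt n}\sum_i\zeta_{ni}+o_p(1),\qquad 
\zeta_{ni}=\frac{2\sqrt h}{M_{x,i}}\sum_{j<l}u_{ijl}\,\varphi_n^0(S_{ij},S_{il}).
$$
For each $n$, the $\zeta_{ni}$ are iid and centered. Products from two different pairs contribute $O(h)$ to ${\rm E}\zeta_{ni}^2$, since each pair has a time not in the other and $\int J_h=1$. The squares contribute
$$
2h\,{\rm E}(M_{x,i}^{-1})\iint\frac{{\rm Var}\{X_i(s)X_i(t)\}+\sigma_u^2\{R(s,s)+R(t,t)\}+\sigma_u^4}{f_S(s)f_S(t)}J_h^2(s-t)\,ds\,dt,
$$
which tends to $|\mathcal T|^2\tau^2$ by continuity.

For Lindeberg's condition, let $\Xi_i=1+|\xi_i|^2+\sum_{j\le M}U_{ij}^2$. This variable is square integrable and independent of the design. We have $|\zeta_{ni}|\le Ch^{-1/2}\Xi_i$, and $\zeta_{ni}$ vanishes outside a design event of probability $O(h)$. Therefore, for each $\varepsilon>0$,
$$
{\rm E}\big[\zeta_{ni}^2\,1\{|\zeta_{ni}|>\varepsilon\sqrt n\}\big]\le C\,{\rm E}\big[\Xi_i^2\,1\{C\Xi_i>\varepsilon\sqrt{nh}\}\big]\to0 .
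$$
Together with (A.10), this proves
$$
\sqrt{nh}(\hat\sigma_u^2-\sigma_u^2)\xrightarrow{d}{\rm Normal}(0,\tau^2).
$$
Since $(nh)^{-1/2}=o(n^{-1/4})$, Theorem 1 applies, and multiplying (1) by $\sqrt{nh}$ gives (3). If $\beta_1=0$, Theorem 1 also gives (2). If $\beta_1\ne0$, the limit in (3) is nondegenerate, so $\sqrt n\{\hat\beta_1(\hat\sigma_u^2)-\beta_1\}$ is not bounded in probability and (2) fails.

**Proof of (4).** Write $\hat g=\hat B\psi+g^\perp$, where the coordinates of $g^\perp$ are orthogonal to every $\psi_k$. By (A.2), $\|g^\perp\|\le\|\hat g-g\|=O_p(b)$. Integrating (A.3) along the diagonal and then using (A.5),
$$
\sum_{k=1}^q\hat\omega_k={\rm tr}\,\hat B+O_p(b^2)=\sum_{k=1}^q\omega_k+\int\psi^{\rm T}e+o_p(n^{-1/2}).
$$
Apply Lemma 2(c) to the last integral, with $\alpha(s,t)=\psi(s)^{\rm T}\psi(t)$ and $\nu_n=\alpha\,ds\,dt$. Combined with (A.10), this gives
$$
\check\sigma_u^2-\sigma_u^2=n^{-1}\sum_i\chi_i+o_p(n^{-1/2}).
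$$
The $\chi_i$ are centered, square integrable and uncorrelated with $\tilde X_{*i}^{\rm T}\epsilon_i$. Substitution in (1) and the central limit theorem give (4). ∎
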